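# The principal block of the complex of direct-sum decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L_n$ be the complex of proper orthogonal decompositions of $\mathbb C^n$. We identify the principal $p$-local summand of its genuine equivariant suspension spectrum, for all $n$ and $p$. This computes the Bredon (co)homology of $\mathcal L_n$ for every $p$-local (co)Mackey functor satisfying the transfer condition of Arone, Dwyer and Lesh, and gives the exact range of degrees in which it can be nonzero. We show that their theorem needs an additional hypothesis, under which it is a special case of ours. We also compute the integral $PU(n)$-equivariant $K$-theory of $\mathcal L_n$ and prove the Arone–Lesh branching conjecture.

## 1. Introduction

Fix a prime $p$. Subgroups are closed. We write $X^\diamond$ for the unreduced suspension, based at a cone point, so $\emptyset^\diamond=S^0$. Decompositions are ordered so that $\lambda\le\mu$ when $\lambda$ refines $\mu$.

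### 1.1. Previous results

Let $\Gamma_k\subset U(p^k)$ be the irreducible extension of $\mathbb F_p^{2k}$ by the scalars. Its Weyl group is $\mathrm{Sp}=\mathrm{Sp}_{2k}(\mathbb F_p)$. Let $\Delta_{\mathrm{Sp}}$ be the Tits building and $\mathrm{St}=\tilde H_k(\Delta_{\mathrm{Sp}}^\diamond)$ the Steinberg module. We will use the following result.

**Arone's theorem** ([Ar, Theorems 1 and 4]; see [ADL, Theorem 6.6]). *If $n$ is not a power of $p$, then $\mathcal L_n$ is mod $p$ acyclic. There is a $U(p^k)$-map*
$$\alpha\colon U(p^k)_+\wedge_{N(\Gamma_k)}\Delta_{\mathrm{Sp}}^\diamond\to\mathcal L_{p^k}^\diamond$$
*that is a mod $p$ homology equivalence.*

Let $K$ be a compact Lie group with maximal $p$-toral subgroup $P$. A (co)Mackey functor for $K$ satisfies the *transfer condition* if the composite of transfer and projection for $K/P$ acts invertibly on it. This composite is the Burnside ring element $[K/P]$.

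The main theorem of Arone, Dwyer and Lesh [ADL, Theorem 6.7] asserts the following for $p$-local (co)Mackey functors $M$ for $U(n)$ satisfying the transfer condition.

1. If $n$ is not a power of $p$, then $\mathcal L_n\to *$ is an $M$-(co)homology isomorphism.
2. If $n=p^k$, then $\alpha$ is an $M$-(co)homology isomorphism.

For Borel coefficients they deduce that the reduced (co)homology of $\mathcal L_{p^k}^\diamond$ is concentrated in degree $k$.

The $p$-toral subgroups with noncontractible fixed points on $\mathcal L_n$ were classified in [BJLSW]. Arone and Lesh [AL] conjectured a description of $\mathcal L_n$ as a $U(n-1)$-space. It was known after stabilizing and smashing with $EU(n)_+$ [Ar, Theorem 3].

### 1.2. The transfer condition alone does not give (1) or (2)

Let $R$ be the representation ring Mackey functor. The element $[K/P]$ acts on it by multiplication by the virtual character $h\mapsto\chi((K/P)^h)$. For connected $K$, this Lefschetz number equals $\chi(K/P)$, which is prime to $p$. So $R_{(p)}$ satisfies the transfer condition.

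Now $\mathcal L_2=U(2)/N(T)$, where $T$ is the diagonal torus. The reduced Bredon cochain complex of $\mathcal L_2^\diamond$ is therefore $R(U(2))\to R(N(T))$. This map is injective. It is not rationally surjective, because the sign character of $N(T)$ separates $\mathrm{diag}(1,-1)$ from the transposition matrix, and these are conjugate in $U(2)$. Thus **(1) fails for $n=2$ and every odd $p$**.

For $p=2$, the building is three points permuted by $\mathrm{Sp}_2(\mathbb F_2)=\Sigma_3$. The virtual character $1+\mathrm{sgn}-\mathrm{std}$ of $\Sigma_3$ vanishes on $\Sigma_2$. Hence the source of $\alpha$ has $\tilde H^0\neq0$, while the target has $\tilde H^0=0$. Thus **(2) fails for $n=p=2$**.

The gap is in the last paragraph of the proof of [ADL, Theorem 5.1]. It uses the transfer condition for restrictions of $M$ to subgroups, and the condition is not inherited by subgroups. Call $M$ *hereditary* if all its restrictions satisfy the condition. The established part of the theorem is then (1) and (2) for hereditary $M$. Borel coefficients are hereditary, so the application in [ADL] is unaffected.

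### 1.3. New results

Write $n=mp^k\ge2$ with $p\nmid m$, and let $m=\prod_q q^{a_q}$ be the prime factorization. Let $\omega$ be the number of primes dividing $m$, and put $\Omega=k+\sum_q a_q$.

Scalars act trivially on $\mathcal L_n$, so we work with $G=PU(n)$. A (co)Mackey functor for $U(n)$ gives one for $G$ by inflating orbits. This preserves the transfer condition and the Bredon groups of $G$-spaces.

For a finite abelian group $B$, let
$$F_B=(B\times\hat B)\rtimes\operatorname{Aut}(B)\subset PU(\mathbb C[B])$$
be the group generated by translations, multiplications by characters, and automorphisms. Let $\Gamma\subset N_k$ be the images of $\Gamma_k\subset N(\Gamma_k)$ in $PU(p^k)$. Put
$$A=\prod_q(\mathbb Z/q)^{a_q},\qquad D=F_A\times N_k,\qquad W=\operatorname{Aut}(A)\times\mathrm{Sp}.$$
The finite group $D$ embeds in $G$ by acting on $\mathbb C[A]\otimes\mathbb C^{p^k}$. Conjugation on $A\times\Gamma$ gives a surjection $\pi\colon D\to W$. Let $\Delta=\Delta_A*\Delta_{\mathrm{Sp}}$ be the building of $W$, where $\Delta_A$ is the join of the buildings of the groups $GL_{a_q}(\mathbb F_q)$.

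We use two idempotents in $p$-local Burnside rings:

- $e_G$ is supported on the subgroups of $G$ contained in a $p$-toral subgroup (Lemma 2.1).
- $\varepsilon$ is Dress's idempotent for $D$ [Dr], supported on the subgroups $H$ with $O^p(H)=A$. Here $O^p(H)$ is the smallest normal subgroup of $p$-power index.

**Theorem A.** *There is an equivalence of genuine $p$-local $G$-spectra*
$$e_G\,\Sigma^\infty\mathcal L_n^\diamond\ \simeq\ G_+\wedge_D\varepsilon\,\Sigma^\infty(\Sigma^\omega\Delta^\diamond).$$

This applies to every $p$-local genuine equivariant (co)homology theory on which $[G/P]$ acts invertibly. For Bredon theories it gives the following, under exactly the hypotheses of [ADL].

**Theorem B.** *Let $M$ be a $p$-local coMackey functor for $U(n)$ or $G$ satisfying the transfer condition. Define a Mackey functor for $W$ by $M^\flat(W/H)=\varepsilon M(G/\pi^{-1}H)$.*

*(a) There are isomorphisms, natural in $M$,*
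$$\tilde H^G_i(\mathcal L_n^\diamond;M)\cong\tilde H^W_{i-\omega}(\Delta^\diamond;M^\flat).$$
*So these groups are the homology of the complex with $\bigoplus_{|J|=j}M^\flat(W/W_J)$ in degree $\Omega-j$, where the $W_J$ are the standard parabolic subgroups.*

*(b) If $m$ is squarefree, the homology is concentrated in degree $\Omega$, where it is $\mathrm{St}\otimes_{\mathrm{Sp}}\varepsilon M(G/(F_A\times\Gamma))$. In particular, for $n=p^k$ it is $\mathrm{St}\otimes_{\mathrm{Sp}}M(G/\Gamma)$ in degree $k$.*

*(c) Let $\ell$ be the composition length of $A$ as a module over a Sylow $p$-subgroup of $\operatorname{Aut}(A)$. The homology vanishes unless*
$$k+\ell\le i\le\Omega.$$
*For every $n$ and $p$, both bounds are attained by suitable $M$. The homology is concentrated in one degree for all $M$ if and only if*
$$p\nmid\prod_q\prod_{j=1}^{a_q}\frac{q^j-1}{q-1}.$$

*(d) If the restriction of $M$ to the single subgroup $D$ also satisfies the transfer condition, then (1) and (2) hold.*

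*The dual statements hold for Mackey functors and cohomology, with $\operatorname{Hom}_{\mathrm{Sp}}(\mathrm{St},-)$ in (b).*

Part (d) contains the theorem of [ADL] for hereditary coefficients. Part (c) shows that, without an extra hypothesis, (1) fails for every $n$ that is not a power of $p$. For an arbitrary $p$-local $M$, Theorem B computes the natural direct summand with coefficients in $e_GM$. We do not compute the complementary summand.

**Corollary C.** *The integral group $\tilde H^i_G(\mathcal L_n^\diamond;R)$ is $\mathbb Z$ if $n$ is squarefree and $i=\Omega$, and is zero otherwise. Hence $\tilde K_G^*(\mathcal L_n^\diamond)$ is $\mathbb Z$ in degree $\Omega \bmod 2$ for squarefree $n$, and vanishes otherwise.*

The last theorem is integral and unstable. Let $U(n-1)$ be the stabilizer of $(1,\dots,1)$. Let $\mathcal P_n$ be the complex of proper nontrivial partitions of $\{1,\dots,n\}$, and $\bar\rho$ the reduced real permutation representation of $\Sigma_n$.

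**Theorem D** (Conjectures 1.6 and 1.8 of [AL]).

*(a) There is a $U(n-1)$-homotopy equivalence*
$$\mathcal L_n\simeq U(n-1)_+\wedge_{\Sigma_n}(\mathcal P_n^\diamond\wedge S^{\bar\rho}).$$

*(b) Let $B=(\mathbb Z/p)^k$, $k\ge1$, act regularly on $\mathbb C^{p^k}$, with centralizer $C$ in $U(p^k)$. Then*
$$\mathcal L_{p^k}^B\simeq (C/(B\times S^1))_+\wedge\mathcal T(B)^\diamond,$$
*where $\mathcal T(B)$ is the poset of proper nontrivial subgroups of $B$.*

The use of Smith theory below follows [ADL]. The collapses in §3 and §6 are topological analogues of the complementation arguments of Björner–Walker [BW] and Arone–Brantner [AB].

## 2. Preliminaries

We use the following standard facts about a compact Lie group $K$; see [tD, LMS, May].

**(F1)** For a finite $p$-group $Q$, a map of finite $Q$-complexes that is a mod $p$ homology equivalence is also one on fixed points. For finite equivariant complexes, $\chi(X^Q)\equiv\chi(X)\pmod p$, and $\chi(X^T)=\chi(X)$ for a torus $T$.

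**(F2)** The space $(K/L)^H$ has finitely many components. Each is an orbit of the identity component of $C_K(H)$. For an $L$-space $X$, the map $(K\times_LX)^H\to(K/L)^H$ is a bundle, with fibre $X^{g^{-1}Hg}$ over $gL$.

**(F3)** The geometric fixed point functors $\Phi^H$ jointly detect equivalences of $K$-spectra, and $\Phi^H\Sigma^\infty X\simeq\Sigma^\infty X^H$.

**(F4)** An element $b$ of the Burnside ring $\mathbb A(K)=\pi_0^K\mathbb S$ is determined by its marks $\deg\Phi^Hb$, and these take finitely many values. The mark of $[K/L]$ at $H$ is $\chi((K/L)^H)$.

**(F5)** Bredon (co)homology with (co)Mackey coefficients extends to $K$-spectra, compatibly with induction from subgroups.

From now on spectra are $p$-localized, and we omit $\Sigma^\infty$. An idempotent of $\mathbb A(K)_{(p)}$ splits every $K$-spectrum. The corresponding summand retains $\Phi^H$ where the mark is $1$ and kills it where the mark is $0$.

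Let $T\subset K$ be a maximal torus. Let $P$ be the preimage of a Sylow $p$-subgroup of $N(T)/T$; this is a maximal $p$-toral subgroup.

**Lemma 2.1.**

*(a) A subgroup $H$ is subconjugate to $P$ if and only if it has a normal subgroup $B$ of $p$-power index that lies in a torus of $K$.*

*(b) There is an idempotent $e_K\in\mathbb A(K)_{(p)}$ with mark $1$ at these subgroups and $0$ at all others.*

*(c) A $p$-local (co)Mackey functor $M$ satisfies the transfer condition if and only if $e_KM=M$.*

*Proof.* If $H\subset P$, take $B=H\cap T$. Conversely, conjugate so that $B\subset T$. Then $T$ acts on $(K/P)^B$, and (F1) gives
$$\chi((K/P)^H)\equiv\chi((K/P)^B)=\chi((K/P)^T)=[N(T):P]\not\equiv0\pmod p.$$
In particular $(K/P)^H\neq\emptyset$, which proves (a).

It follows that the marks of $x=[K/P]$ are $p$-local units at the subgroups in (a), and zero elsewhere. Put $e_K=1-\prod_u(1-x/u)$, where $u$ runs over the finitely many nonzero values of these marks. This proves (b). Finally, $x$ divides $e_K$ and $e_Kx=x$, which gives (c). ∎

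Put $X=\Sigma^\omega\Delta^\diamond$. For a $p$-subgroup $Q\subset\operatorname{Aut}(A)$, let $\ell_Q$ be the composition length of the $Q$-module $A$.

**Lemma 2.2.**

*(a) If the exponent of a finite abelian group $B$ is not squarefree, then $\mathcal T(B)$ is contractible.*

*(b) If $m>1$, then $\Sigma\mathcal T(A)^\diamond\simeq\Sigma^\omega\Delta_A^\diamond$, equivariantly for $\operatorname{Aut}(A)$.*

*(c) Let $Q\subset W$ be a $p$-subgroup. If $Q$ projects nontrivially to $\mathrm{Sp}$, then $\Delta_{\mathrm{Sp}}^Q$ and $X^Q$ are contractible. Otherwise $X^Q$ is equivalent to a nonempty wedge of spheres of dimension $k+\ell_Q$.*

*Proof.* (a) The Frattini subgroup $B_0$ is nontrivial, and $H\le HB_0\ge B_0$ is a contraction.

(b) Let $\Lambda$ be a finite poset with distinct least and greatest elements, and let $\bar\Lambda$ be its proper part. Let $\sigma(\Lambda)$ be the quotient of $|\Lambda|$ by the chains that omit at least one of these two elements. Then $\sigma(\Lambda)\cong\Sigma\bar\Lambda^\diamond$. A chain in a product contains both extreme elements exactly when both its projections do. Hence (compare [Wa])
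$$\sigma(\Lambda\times\Lambda')\cong\sigma(\Lambda)\wedge\sigma(\Lambda').$$
The subgroup lattice of $A$ is the product of the subspace lattices of the $\mathbb F_q^{a_q}$, so (b) follows.

(c) View $\Delta_{\mathrm{Sp}}$ as the poset of nonzero isotropic subspaces of $\Gamma$. If $Q$ acts nontrivially on $\Gamma$, then $(\Gamma^Q)^\perp$ is a nonzero $Q$-module. So $I_0=\Gamma^Q\cap(\Gamma^Q)^\perp$ is nonzero, and
$$I\supseteq I^Q\subseteq I^Q+I_0\supseteq I_0$$
contracts $\Delta_{\mathrm{Sp}}^Q$.

Otherwise $Q\subset\operatorname{Aut}(A)$, and $A$ is semisimple by Maschke's theorem. Its submodule lattice is a product of subspace lattices over finite fields, whose dimensions sum to $\ell_Q$. The product formula and the Solomon–Tits theorem finish the proof. ∎

## 3. Fixed points of subgroups of a torus

Write $\mathcal L(V)$ for the poset of proper orthogonal decompositions of a Hermitian space $V$, and also for its realization. Let $H\subset U(V)$ have normalizer $N$.

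By (F2), the spaces of chains in $\mathcal L(V)^H$ are finite disjoint unions of $N$-orbits. Thus $\mathcal L(V)^H$ is a finite $N$-complex. Its $N$-invariant subposets are subcomplexes, and $N$-equivariant poset maps between them are continuous.

Call $\lambda\in\mathcal L(V)^H$ *transitive* if $H$ permutes its components transitively. Call it *special* if, in addition, the stabilizer of a component acts isotypically on that component. Let $\mathcal N(V,H)$ be the subposet of nonspecial decompositions.

**Lemma 3.1.** *If $V$ is not $H$-isotypic, then $\mathcal N(V,H)$ is $N$-equivariantly contractible.*

*Proof.* We use induction on $\dim V$.

First consider the subposet of nontransitive decompositions, using two operations from [BJLSW]. Let $\lambda/H$ be obtained from $\lambda$ by summing the components in each orbit. Let $(\lambda/H)_{\rm iso}$ be obtained by splitting each component of $\lambda/H$ into isotypic summands. Let $\iota$ be the isotypic decomposition of $V$. Then
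$$\lambda\le\lambda/H\ge(\lambda/H)_{\rm iso}\le\iota$$
is a zigzag of $N$-equivariant poset maps through proper nontransitive decompositions. It contracts this subposet.

Now add the $N$-orbits of transitive nonspecial decompositions one at a time, in order of decreasing number of components. When the orbit of $\lambda$ is added, all nonspecial strict refinements of $\lambda$ are present. No coarsening is present, since coarsenings of $\lambda$ are transitive and have fewer components. So we attach
$$N\times_{N_\lambda}\operatorname{Cone}(\mathcal N(V,H)_{<\lambda})\quad\text{along}\quad N\times_{N_\lambda}\mathcal N(V,H)_{<\lambda}.$$

Let $V_1$ be a component of $\lambda$, with stabilizers $H_1\subset H$ and $N_1\subset N_\lambda$. Restriction to $V_1$ identifies the $H$-invariant strict refinements of $\lambda$ with $\mathcal L(V_1)^{H_1}$. It preserves transitivity and the stabilizers of the components inside $V_1$. Therefore
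$$\mathcal N(V,H)_{<\lambda}\cong\mathcal N(V_1,H_1).$$

Since $\lambda$ is not special, $V_1$ is not $H_1$-isotypic. By induction this poset is $N_1$-contractible. It is then $N_\lambda$-contractible, because $N_\lambda=HN_1$ and $H$ acts trivially. So it is an equivariant strong deformation retract of its cone, and the attachment does not change the $N$-homotopy type. ∎

**Theorem 3.2.** *Let $B\ne1$ be a subgroup of a torus of $PU(V)$, with normalizer $N$ in $PU(V)$. Then $\mathcal L(V)^B$ is contractible unless $B$ is finite and $V\cong\mathbb C[B]\otimes V_1$, with $B$ acting by translation. In that case there is an $N$-homotopy equivalence*
$$\mathcal L(V)^B\simeq N_+\wedge_{F_B\times PU(V_1)}\big(\mathcal T(B)^\diamond\wedge\mathcal L(V_1)^\diamond\big).$$

*Proof.* The preimage $\tilde B\subset U(V)$ is abelian and contains nonscalar elements. So $V$ is not isotypic, and Lemma 3.1 applies.

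In a special decomposition, the stabilizer of a component acts on it by scalars. Since $\tilde B$ is abelian, it acts by the same scalars on all translates of that component, so it equals $S^1$. Thus a decomposition is special exactly when $B$ permutes its components simply transitively. If there is no such decomposition, then $\mathcal L(V)^B=\mathcal N(V,\tilde B)$ is contractible.

Otherwise $B$ is finite, and $\tilde B\cong S^1\times B$ because $S^1$ is divisible. A special decomposition $\lambda$ with component $V_1$ identifies $V$ with $\mathbb C[B]\otimes V_1$, and $\lambda$ with $\{b\otimes V_1\}_{b\in B}$. An isometry between components of two special decompositions extends $B$-equivariantly to $V$. So the centralizer of $\tilde B$ acts transitively on the special decompositions.

We claim that $N_\lambda=F_B\times PU(V_1)$. The inclusion $\supseteq$ is clear. Let $g\in U(V)$ represent an element of $N_\lambda$. After multiplying by elements of $B$ and $U(V_1)$, we may assume that $g$ is the identity on $1\otimes V_1$. Write $gbg^{-1}=\xi(b)\beta(b)$, with $\xi\in\hat B$ and $\beta\in\operatorname{Aut}(B)$. Then $g(b\otimes x)=\xi(b)\,\beta(b)\otimes x$, so $g$ represents an element of $F_B$. This proves the claim.

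The invariant strict refinements of $\lambda$ form $\mathcal L(V_1)$. Its proper invariant strict coarsenings are the coset partitions of $B$, and form $\mathcal T(B)$. A chain contains at most one special decomposition. So the complement of $\mathcal N(V,\tilde B)$ in the realization is
$$N\times_{N_\lambda}c\big(\mathcal T(B)*\mathcal L(V_1)\big),$$
where $c$ denotes the open cone. The open cone on a join is the product of the open cones, and the one-point compactification of $cY$ is $Y^\diamond$. Collapsing the $N$-contractible subcomplex $\mathcal N(V,\tilde B)$ gives the stated equivalence. ∎

*Proof of Theorem D(b).* Here $V_1$ is a line. The centralizer $C$ acts transitively on the special decompositions, with stabilizer $B\times S^1$. This stabilizer acts trivially on $\mathcal T(B)$. So the quotient just computed is $(C/(B\times S^1))_+\wedge\mathcal T(B)^\diamond$. ∎

## 4. Proof of Theorem A

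Let $N=N_G(A)$, and recall that $X=\Sigma^\omega\Delta^\diamond$. Say that $H\subset G$ is *of type $A$* if it is finite and $O^p(H)$ is conjugate to $A$. Such subgroups are subconjugate to $P$, by Lemma 2.1(a).

**Step 1. If $H\subset P$ is not of type $A$, then $\mathcal L_n^H$ is mod $p$ acyclic.**

Let $B\subset H\cap T$ be the preimage of the prime-to-$p$ part of $\pi_0(H\cap T)$. Then $B$ is normal in $H$, and $H/B$ is a finite $p$-group. If $B$ is finite, then $p\nmid|B|$ and $B=O^p(H)$. So $B$ is not conjugate to $A$. By (F1), it suffices to show that $\mathcal L_n^B$ is mod $p$ acyclic.

If $B=1$, then $m>1$ and Arone's theorem applies. Otherwise, by Theorem 3.2, we may assume that $\mathbb C^n=\mathbb C[B]\otimes\mathbb C^{n/d}$, where $d=|B|$ divides $m$. There are two cases.

- If $d<m$, then $\mathcal L_{n/d}$ is mod $p$ acyclic by Arone's theorem.
- If $d=m$, the exponent of $B$ is not squarefree, since otherwise $B$ would be conjugate to $A$. So $\mathcal T(B)$ is contractible.

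In both cases $\mathcal T(B)^\diamond\wedge\mathcal L_{n/d}^\diamond$ is mod $p$ acyclic. By the Serre spectral sequence, so is the induced space in Theorem 3.2.

**Step 2. There is a based $N$-map $\psi\colon N_+\wedge_DX\to(\mathcal L_n^\diamond)^A$ that is a mod $p$ homology equivalence.**

If $m=1$, take $\psi=\alpha$. If $m>1$, Theorem 3.2 and Lemma 2.2(b) give a based $N$-equivalence
$$(\mathcal L_n^\diamond)^A\simeq N_+\wedge_{F_A\times PU(p^k)}\big(\Sigma^\omega\Delta_A^\diamond\wedge\mathcal L_{p^k}^\diamond\big).$$
Apply $\alpha$ in the last factor; for $k=0$ use the identity of $S^0$. The resulting map has source $N_+\wedge_DX$. It is a mod $p$ homology equivalence by the Serre spectral sequence.

**Step 3. A space-level model for $\varepsilon$.**

Let $\mathcal F$ be the family of subgroups $L\subset D$ with $O^p(L)\subset A$, and put $E=E\mathcal F_+$. Let $\tilde E$ be the cofibre of $E\mathcal F'_+\to S^0$, where $\mathcal F'$ is the family of subgroups not containing the normal subgroup $A$. Put $E'=E\wedge\tilde E$. There are $D$-maps
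$$S^0\leftarrow E\to E'.$$
Both are equivalences on $L$-fixed points when $O^p(L)=A$. For all other $L$, the space $(E')^L$ is contractible. By (F3), the maps $\varepsilon E\to\varepsilon\mathbb S$ and $\varepsilon E\to E'$ are stable equivalences.

Define
$$Y=G_+\wedge_D(\varepsilon E\wedge X),\qquad Z=G_+\wedge_D(E\wedge X),\qquad Z'=G_+\wedge_D(E'\wedge X).$$
Then $Y$ is equivalent to the right side of Theorem A, and the composite $Y\xrightarrow{i}Z\to Z'$ is an equivalence. The maps $E\to S^0$ and $\psi$ give a $G$-map $\theta\colon Z\to\mathcal L_n^\diamond$.

**Step 4. Comparison of geometric fixed points.**

Suppose that $H$ is not of type $A$. Then $(Z')^H$ is contractible by (F2), so $\Phi^HY\simeq0$. In particular $Y=e_GY$. If also $H\subset P$, then $\Phi^H\mathcal L_n^\diamond\simeq0$ by Step 1, since $\mathcal L_n^H$ has finitely generated homology.

Now suppose that $H$ is finite with $O^p(H)=A$. Consider the bundles of (F2) for $Z$ and $Z'$. Their fibres over $gD\in(G/D)^H$ consist only of the base point unless $g^{-1}Ag\subset A$, that is, unless $g\in N$. For $g\in N$ we have $O^p(g^{-1}Hg)=A$. So Step 3 gives equivalences
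$$(N_+\wedge_DX)^H\xleftarrow{\ \simeq\ }Z^H\xrightarrow{\ \simeq\ }(Z')^H.$$

The right-hand equivalence shows that $\Phi^Hi$ is an equivalence. The left-hand one identifies $\theta^H$ with $\psi^H$. The group $A$ acts trivially on the source and target of $\psi$, and both have the homotopy type of finite $H/A$-complexes. By (F1), $\psi^H$ is a mod $p$ homology equivalence, and hence a $p$-local stable equivalence.

Thus $\Phi^H(\theta i)$ is an equivalence for every $H$ subconjugate to $P$. By (F3), the map $Y=e_GY\to e_G\mathcal L_n^\diamond$ is an equivalence. ∎

## 5. Bredon homology and $K$-theory

*Proof of Theorem B.* We treat homology; the arguments for cohomology are dual.

**(a)** By Lemma 2.1(c), Theorem A and (F5),
$$\tilde H^G_*(\mathcal L_n^\diamond;M)\cong H_*^G(Y;M)\cong\varepsilon\tilde H_*^D(X;M|_D).$$
The idempotent acts termwise on the cellular chain complex of $X$, and its image is the Bredon complex with coefficients $M^\flat$. The non-basepoint cells of $X$ have orbit types $W/W_J$, in dimensions $\Omega-|J|$. This proves (a).

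If $O^p(L)=A$, then $\pi(L)$ is a $p$-group. Comparing marks, we get $\varepsilon\cdot\pi^*e_W=\varepsilon$, and likewise for the inflation of $e_{\mathrm{Sp}}$. Hence
$$e_W\text{ and }e_{\mathrm{Sp}}\text{ act as the identity on }M^\flat.\tag{$*$}$$

**(b)** Here $\Delta=\Delta_{\mathrm{Sp}}$, and the argument is a form of Webb's theorem [We]. Evaluating $M^\flat$ on $\mathrm{Sp}$-sets gives a Mackey functor $M'$ for $\mathrm{Sp}$, with
$$M'(\mathrm{Sp}/1)=\varepsilon M(G/(F_A\times\Gamma)).$$

By Lemma 2.2(c), the map $E\mathrm{Sp}_+\wedge\Delta^\diamond\to\Delta^\diamond$ is an equivalence on the fixed points of every $p$-subgroup. By (F3) and $(*)$, it is an $M'$-homology isomorphism. The Bredon homology of its source is the group homology
$$H_{*-k}\big(\mathrm{Sp};\mathrm{St}\otimes M'(\mathrm{Sp}/1)\big).$$
The module $\mathrm{St}$ is free of rank one over a Sylow $p$-subgroup, so $\mathrm{St}_{(p)}$ is projective. This homology is therefore $\mathrm{St}\otimes_{\mathrm{Sp}}M'(\mathrm{Sp}/1)$, in degree $k$. Shifting by $\omega$ gives (b). When $m=1$, the idempotent $\varepsilon$ restricts to $1$ on the $p$-group $\Gamma$.

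**(c)** The upper bound is the dimension of $X$. For the lower bound, let $W_p$ be a Sylow $p$-subgroup of $W$. By $(*)$ and Lemma 2.1(c), $\tilde H_*^W(X;M^\flat)$ is a retract of $\tilde H_*^{W_p}(X;M^\flat)$.

The complex $W_p/Q\mapsto\tilde C_*(X^Q)$ is a nonnegatively graded complex of projective coefficient systems. It is exact in degrees below $k+\ell$, by Lemma 2.2(c) and the inequality $\ell_Q\ge\ell$. So it is chain homotopy equivalent to a complex that vanishes in those degrees. This proves the lower bound.

For sharpness, let $Q\subset\operatorname{Aut}(A)$ be a $p$-subgroup, and put $H=(A\rtimes Q)\times\Gamma\subset D$. Define a coMackey functor on orbits by
$$M_H(O)=H_0(\Phi^H\Sigma^\infty O_+;\mathbb Q)=H_0(O^H;\mathbb Q).$$
For $U(n)$, use the preimage of $H$ instead. Since $H$ is of type $A$, the functor $M_H$ satisfies the transfer condition by Lemma 2.1.

Let $C$ be the identity component of $C_G(H)$. By (F2), $\pi_0(O^H)=O^H/C$. Comparing cellular chains gives
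$$\tilde H_*^G(\mathcal L_n^\diamond;M_H)\cong\tilde H_*^G(Z';M_H)\cong\tilde H_*((Z')^H/C;\mathbb Q).$$
The space $(Z')^H/C$ is a wedge indexed by the components of $(G/D)^H$. The component of the identity coset contributes $(E'\wedge X)^H/(C\cap D)$.

The finite group $C\cap D$ centralizes $A\times\Gamma$, so it acts trivially on $X$. The equivalences $S^0\leftarrow E^H\to(E')^H$ are $(C\cap D)$-maps. So this wedge summand has reduced rational homology $\tilde H_*(X^Q;\mathbb Q)$, which is nonzero in degree $k+\ell_Q$. Taking $Q$ trivial attains the upper bound, and taking $Q$ Sylow attains the lower bound. The direct sum of these two functors attains both.

The bounds coincide exactly when a Sylow $p$-subgroup of $\operatorname{Aut}(A)$ fixes a complete flag in each $\mathbb F_q^{a_q}$. The group $\operatorname{Aut}(A)$ is transitive on tuples of such flags. So this happens exactly when their number, which is the product in (c), is prime to $p$.

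**(d)** By hypothesis, $e_D$ acts as the identity on $M|_D$. If $m>1$, then $\varepsilon e_D=0$, so $M^\flat=0$ and (1) follows. If $m=1$, then $\varepsilon=e_D$, so $Y\to G_+\wedge_DX$ is an $M$-homology isomorphism. Its composite with $\alpha$ is $\theta i$, which is also one. This gives (2). ∎

*Proof of Corollary C.* By §1.2, Theorem B applies to $R_{(p)}$ for every $p$. For $L\subset D$, the group $\varepsilon R(L)_{(p)}$ is free of finite rank over $\mathbb Z_{(p)}$. Its complexification consists of the class functions supported on the elements $g$ with $O^p\langle g\rangle=A$. If $m$ is not squarefree, then $A$ is not cyclic and all these groups vanish.

Suppose that $m$ is squarefree. An element $g\in F_A$ with $A\subset\langle g\rangle$ centralizes $A$, so it lies in $A\times\hat A$. That group has exponent $m$, so $g$ generates $A$. The generators of $A$ form a single conjugacy class of $F_A$. Therefore, as an $\mathrm{Sp}$-module,
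$$\varepsilon R(F_A\times\Gamma)_{(p)}\otimes\mathbb C\cong\mathbb C[\Gamma].$$

The multiplicity of the irreducible representation $\mathrm{St}\otimes\mathbb C$ in $\mathbb C[\Gamma]$ is as follows.

- For $k=0$ it is $1$.
- For $k=1$ it is $1$. Indeed, $\Gamma\setminus0$ is one orbit whose stabilizer is a Sylow $p$-subgroup, on which $\mathrm{St}$ is the regular representation.
- For $k\ge2$ it is $0$, since $\operatorname{rank}\mathrm{St}=p^{k^2}\ge p^{2k}$ and $\mathbb C[\Gamma]$ has a trivial summand.

By Theorem B(b), the asserted Bredon groups are correct after localization at every prime. This proves all the vanishing statements.

For squarefree $n$, the group in degree $\Omega$ has every $p$-localization isomorphic to $\mathbb Z_{(p)}$. So it is torsion-free of rank one, with endomorphism ring $\mathbb Z$. By Segal [Se], $R(G)$ is Noetherian and each $R(H)$ is a finite $R(G)$-module. The group is thus finitely generated over $R(G)$, and hence over $\mathbb Z$. So it is $\mathbb Z$. The equivariant Atiyah–Hirzebruch spectral sequence then collapses, which gives the statement about $K$-theory. ∎

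## 6. The branching conjecture

We prove Theorem D(a). Let $v=(1,\dots,1)/\sqrt n$, and let $K=U(n-1)$ be its stabilizer. Write $\mathrm{pr}_E$ for orthogonal projection onto a subspace $E$.

For a decomposition $\lambda=\{V_i\}$, let $E(\lambda)$ be the span of the vectors $\mathrm{pr}_{V_i}v$. It contains $v$, and it can only shrink when $\lambda$ is coarsened. Let $\mathcal L^{(d)}$ be the realization of the closed subposet on which $\dim E(\lambda)\le d$. This gives a $K$-invariant filtration
$$\mathcal L^{(1)}\subset\dots\subset\mathcal L^{(n)}=\mathcal L_n.$$

**Step 1. Two contractible posets.**

Let $E$ be a subspace of dimension $d<n$ containing $v$. Let $\mathcal Q(E)$ be the poset of proper decompositions whose projections all commute with $\mathrm{pr}_E$. For these, $E(\lambda)\subset E$. Let $\mathcal Q'(E)$ be the closed subposet on which $E(\lambda)\ne E$.

For $\lambda\in\mathcal Q(E)$, let $\lambda_E$ consist of the nonzero spaces among the $V_i\cap E$ and $V_i\cap E^\perp$. The map $\lambda\mapsto\lambda_E$ preserves order, and $E(\lambda_E)=E(\lambda)$. It is continuous, because a product of commuting projections is a projection and so has locally constant rank. The zigzag
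$$\lambda\ge\lambda_E\le\{E,E^\perp\}$$
contracts $\mathcal Q(E)$, equivariantly for the stabilizer $K_E$. If $d\ge2$, it also contracts $\mathcal Q'(E)$, since $E(\{E,E^\perp\})=\mathbb Cv$. In particular, $\mathcal L^{(1)}=|\mathcal Q(\mathbb Cv)|$ is $K$-contractible.

**Step 2. The space $(\mathcal L^{(n-1)})^H$ is contractible for every $H\subset K$.**

Let $2\le d<n$. A point of $\mathcal L^{(d)}\setminus\mathcal L^{(d-1)}$ is interior to a simplex $\lambda_0<\dots<\lambda_r$ with $\dim E(\lambda_0)=d$. It lies in $|\mathcal Q(E)|$ for exactly one $d$-dimensional $E$ containing $v$, namely $E(\lambda_0)$. The group $K$ acts transitively on such subspaces. Since all the spaces involved are compact Hausdorff, $\mathcal L^{(d)}$ is obtained from $\mathcal L^{(d-1)}$ by attaching
$$K\times_{K_E}|\mathcal Q(E)|\quad\text{along}\quad K\times_{K_E}|\mathcal Q'(E)|.\tag{$**$}$$
The same holds on $H$-fixed points. By Step 1, the inclusion in $(**)$ is a $K$-homotopy equivalence.

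We check that it is a cofibration on fixed points. Put $\Pi_\lambda=\sum_i\mathrm{pr}_{V_i}\otimes\mathrm{pr}_{V_i}$. This projection determines $\lambda$, since $x\otimes x$ lies in its image exactly when $x$ lies in a component. It increases strictly along chains. By the spectral theorem,
$$\sum_j t_j\lambda_j\longmapsto\sum_j t_j\Pi_{\lambda_j}$$
embeds $\mathcal L_n$ equivariantly in the Hermitian operators on $\mathbb C^n\otimes\mathbb C^n$.

Under this embedding, the spaces $\mathcal L^{(d)}$ are compact semialgebraic sets. So are the spaces in $(**)$, viewed as sets of pairs $(\mathrm{pr}_E,x)$. Their $H$-fixed sets are intersections with linear subspaces. By semialgebraic triangulation, all the inclusions of fixed sets in question are cofibrations.

Thus $(\mathcal L^{(d-1)})^H\to(\mathcal L^{(d)})^H$ is a homotopy equivalence for $2\le d<n$, which proves the claim. It follows that
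$$\mathcal L_n\to\mathcal L_n/\mathcal L^{(n-1)}$$
is an equivalence on all fixed sets.

**Step 3. The quotient.**

Let $\mathcal C$ be the space of ordered decompositions of $\mathbb C^n$ into $n$ lines, none orthogonal to $v$. The proper strict coarsenings of such a decomposition form $\mathcal P_n$. Hence
$$\mathcal L_n\setminus\mathcal L^{(n-1)}\cong\mathcal C\times_{\Sigma_n}c\,\mathcal P_n.$$

A point of $\mathcal C$ is given by the columns of a unique $g\in U(n)$ for which $u=g^{-1}v$ has positive real coordinates. Let $r_u\in SO(n)$ be the rotation in the plane of $u$ and $v$ that takes $u$ to $v$, with $r_v=1$. It depends continuously on $u$, and $r_{\sigma u}=\sigma r_u\sigma^{-1}$ for $\sigma\in\Sigma_n$.

The map $g\mapsto(gr_u^{-1},u)$ is a $K$-homeomorphism from $\mathcal C$ to the product of $K$ with the open positive orthant of the real unit sphere. It takes $g\sigma^{-1}$ to $(gr_u^{-1}\sigma^{-1},\sigma u)$. Taking logarithms of the coordinates, modulo the diagonal, identifies the orthant $\Sigma_n$-equivariantly with $\bar\rho$. Passing to one-point compactifications gives
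$$\mathcal L_n/\mathcal L^{(n-1)}\cong K_+\wedge_{\Sigma_n}(S^{\bar\rho}\wedge\mathcal P_n^\diamond).$$
This space and $\mathcal L_n$ both have the homotopy type of $K$-CW complexes. The equivariant Whitehead theorem completes the proof. ∎
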